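\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fl}{\mathrm{fl}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\title[Rational branes as matrix factorizations]{Rational branes of the Kazama--Suzuki models as matrix factorizations}
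\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Landau--Ginzburg/conformal field theory correspondence for the rational boundary conditions of the Kazama--Suzuki models $SU(n+1)_k/U(n)$, for all $n$ and $k$. We embed the module category of these boundary conditions into the category of graded matrix factorizations of the Grassmannian potential, and show that the morphisms of every degree are the ones predicted by conformal field theory. For $n=2$ this confirms a dictionary conjectured by Behr and Fredenhagen. The factorizations are built from rings of functions on unions of graphs of complex reflections.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the matrix factorizations that correspond to the rational boundary conditions, or \emph{branes}, of the Kazama--Suzuki models.

Fix $n,k\geq1$ and put $d=n+k+1$. The coset model $SU(n+1)_k/U(n)$ of Kazama and Suzuki~\cite{KS} is an $N=2$ superconformal field theory. Since~\cite{LVW,Ge} it is expected to be the infrared limit of the Landau--Ginzburg model with potential
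$$W=x_1^d+\dots+x_n^d\in R:=\C[x_1,\dots,x_n]^{S_n},$$
viewed as a polynomial in the elementary symmetric functions. An expectation of this kind leads to three mathematical comparisons, concerning chiral rings, boundary conditions and defects (see~\cite[Section 1]{DRR}). We are concerned with the second one. It predicts that the B-type rational branes of the coset are graded matrix factorizations of $W$, and that the chiral primary fields between two branes are the morphisms between the factorizations.

For $n=1$ the models are the minimal models, and the comparison was made in~\cite{BHLS,KL}. There $W=x^d$ has finitely many indecomposable factorizations, and all of them are rational. In general $W$ has wild representation type, and the rational factorizations have to be singled out. For $n=2$, Behr and Fredenhagen~\cite{BF1} matched one series of branes with factorizations of rank one. They then produced candidates for all the others by fusion with a defect, and conjectured that this gives the complete dictionary~\cite{BF2}. The defects of that model were studied further in~\cite{BF3}. We know of no proposal for $n\geq3$.

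Our starting point is a construction of Gobet and Thiel~\cite{GT}. To a complex reflection $s$ of order $d$ they attach the ring of functions on the union of the graphs of $1$ and $s$. This bimodule has rank two whatever $d$ is, and on a line its tensor powers follow the Clebsch--Gordan rule. Its matrix factorization is the permutation defect of $x^d$ used in~\cite{BR,DRR,RW}. We apply the construction to $s=\mathrm{diag}(\zeta,1,\dots,1)$, with $\zeta$ of order $d$, and pass to symmetric functions. The union of the two graphs gives an $R$--bimodule $V$, and the graph of $s$ alone gives a bimodule $U$. A third graph, that of a square root of $\zeta$, gives an $R/(W)$--module $B$. All rational branes are obtained from $B$ by tensoring with $V$ and $U$ and taking direct summands.

We use the following categorical description of the conformal field theory. For $N<d$, let $\cS_N$ be the modular category of $\mathfrak{sl}_N$ at level $d-N$. Let $\cT_N$ be the invertible $\cS_N$--module category attached to charge conjugation by~\cite{ENO}; its definition is recalled in Section~\ref{sec:class}. In terms of affine Lie algebras it is the category of twisted integrable modules (see~\cite{Mc}), and $\cT_N=\cS_N$ for $N\leq2$. Set
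$$\cS=\cS_{n+1}\boxtimes\cS_n^{\mathrm{rev}},\qquad \cT=\cT_{n+1}\boxtimes\cT_n.$$
The rational branes are the simple objects $(L,\ell)$ of $\cT$, once the field identification has been used to remove the $\mathfrak{so}_{2n}$ label (see~\cite{IT} and \cite[Section 3.2]{BF2}).

On the Landau--Ginzburg side, let $\cF$ be the homotopy category of graded matrix factorizations of $W$, with $\deg x_i=2$. Write $\Pi$ for the parity shift and $\Hom^j$ for the even morphisms of degree $j$, that is, of R-charge $j/d$. Our first result is the following (see Proposition~\ref{prop:action} and Theorem~\ref{thm:class}).

\begin{thm}[Rational branes]\label{thm:A}
Let $n,k\geq 1$.
\begin{enumerate}
\item The category $\cS$ acts on $\cF$, the two vector representations acting by $V\ot_R-$ and $U\ot_R-$. A generator of the group of invertible objects of $\cS$ acts by $\Pi$.
\item There is a fully faithful $\cS$--module functor $\cT\to\cF$, written $(L,\ell)\mapsto Q_{L,\ell}$. The objects $Q_{L,\ell}$ are exactly the indecomposable direct summands of the objects $V^{\ot i}\ot_RU^{\ot j}\ot_RB$ of $\cF$.
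\end{enumerate}
\end{thm}

The chiral primaries of the coset are indexed by the partitions $\lambda\subseteq(k^n)$ and have charge $|\lambda|/d$. Such a partition defines a simple object of $\cS_{n+1}$ and one of $\cS_n$. Let $N_{\lambda L'}^{L}$ and $N_{\lambda\ell'}^{\ell}$ be the corresponding twisted fusion coefficients in $\cT_{n+1}$ and $\cT_n$. Their product is the multiplicity of the primary $\lambda$ between the two branes. We show that the factorizations have the same spectrum (see Theorem~\ref{thm:hom}).

\begin{thm}[Boundary spectra]\label{thm:B}
For all labels we have
$$\sum_{j\in\Z}\dim\Hom^j(Q_{L,\ell},Q_{L',\ell'})\,v^j=\sum_{\lambda\subseteq(k^n)}N_{\lambda L'}^{L}\,N_{\lambda\ell'}^{\ell}\,v^{|\lambda|}.$$
\end{thm}

Since $\Pi$ permutes the branes, this also gives the odd morphisms. In Section~\ref{sec:two} we check that for $n=2$ our branes follow the recipe of Behr and Fredenhagen.

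The action in Theorem~\ref{thm:A}(1) is a tool, and much of it has precedents. The bimodule $U$ is of the kind that appears in the quantum Satake correspondence of Elias~\cite{El,ET}, and letting bimodules act on factorizations is the method of fusion functors~\cite{BF3}. The new ingredient is an isomorphism $V\ot_RB\cong V^*\ot_RB$ that respects the filtration of $V$ by its two graphs. We show that every morphism commutes with this isomorphism modulo an ideal generated in degree one. The modularity of $\cS$ then reduces everything to the endomorphisms of $B$.

\section{Functions on unions of graphs and their crossings}\label{s:bim}

Put $q=e^{\pi i/d}$, $\theta=q^{-1}$ and $\zeta=\theta^2$, so that $\theta^d=-1$. Let $p_j$ and $h_j$ be the power sums and the complete symmetric functions, and let $A(z)=\prod_i(z-x_i)$. Tensor products over $R$ are often written by juxtaposition. A map of degree $j$ is a morphism $M\to M'(j)$.

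Consider the rings
$$V=R[y]/(yA(y)),\qquad U=R[y]/(A(y)),$$
with $\deg y=2$. In both of them the monic polynomial
$$A'(z)=A(z)+(1-\zeta)\,y\,\frac{A(z)-A(y)}{z-y}$$
satisfies $(z-y)A'(z)=(z-\zeta y)A(z)$ and $A'(\zeta y)=A(y)$. We let $R$ act on the left in the obvious way and on the right through $A\mapsto A'$. Then
\begin{equation}\label{eq:right}
1\cdot p_j=p_j+(\zeta^j-1)y^j.
\end{equation}
Thus $W=p_d$ acts in the same way on both sides, and both bimodules are generated by $1$. We shift the gradings so that $1$ has degree $-n$ in $V$ and $1-n$ in $U$.

The roles of $(A,y)$ and $(A',\zeta y)$ are symmetric. Hence $V$ and $U$ are free on both sides, of ranks $n+1$ and $n$. Geometrically, $V$ is the ring of functions on the image in $(\C^n/S_n)^2$ of the graphs of $1$ and $s$. The two graphs give two exact sequences of bimodules
\begin{equation}\label{eq:ses}
0\to R\xrightarrow{\iota}V\xrightarrow{a}U\to0,\qquad 0\to U\xrightarrow{b}V\xrightarrow{\pi}R\to0.
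\end{equation}
Here $\iota(1)=A(y)$, $a(1)=1$, $b(1)=y$ and $\pi(1)=1$. The maps $a,b$ have degree $1$, and $\iota,\pi$ have degree $n$.

For $f\in R[y_1,y_2]$, let $\tilde f$ be obtained by exchanging $y_1$ and $y_2$, and let $\partial f=(f-\tilde f)/(y_1-y_2)$. We use the Demazure--Lusztig operators
$$Tf=\tilde f+(1-\zeta)y_1\partial f=f+(y_2-\zeta y_1)\partial f,\qquad T'=T+\zeta-1.$$
They satisfy $TT'=\zeta$, $Ty_2=y_1T'$, $y_2T=T'y_1$ and
\begin{equation}\label{eq:leib}
\begin{aligned}
T(gf)&=\tilde g\,Tf+(1-\zeta)y_1\partial(g)f,\\
T'(gf)&=\tilde g\,T'f+(1-\zeta)y_2\partial(g)f.
\end{aligned}
\end{equation}
In more variables, the operators $T_i$ acting on $y_i,y_{i+1}$ satisfy the braid relations.

\begin{lemma}\label{lem:cross}
The operator $T$ induces automorphisms of the graded bimodules $VV$ and $UU$, and an isomorphism $UV\to VU$. For $X\in\{U,V\}$, put $c_{X,V}=T$ and $c_{X,U}=T'$. Then
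\begin{align}
c_{V,X}(\iota\ot1)&=1\ot\iota,& c_{U,X}(a\ot1)&=(1\ot a)c_{V,X},\label{eq:sl1}\\
(\pi\ot1)c_{X,V}&=1\ot\pi,& c_{X,V}(1\ot b)&=(b\ot1)c_{X,U}.\label{eq:sl2}
\end{align}
\end{lemma}

\begin{proof}
Let $\phi=A(y_1)$. Then $T\phi=A'(y_2)$, where $A'$ is formed with $y=y_1$. The four tensor products are therefore the quotients of $R[y_1,y_2]$ by
\begin{gather*}
I_{VV}=(y_1\phi,y_2T\phi),\qquad I_{UV}=(\phi,y_2T\phi),\\
I_{VU}=(y_1\phi,T\phi),\qquad I_{UU}=(\phi,T\phi).
\end{gather*}
By \eqref{eq:leib}, we have $T(g\phi)\in I_{VU}$ and $T'(gT\phi)\in I_{UV}$ for all $g$. It follows that
$$T'(gy_1\phi)=y_2T(g\phi)\quad\text{and}\quad T(gy_2T\phi)=y_1T'(gT\phi)$$
lie in $I_{VV}$. As $T-T'$ is a scalar, $T$ preserves $I_{VV}$ and $I_{UU}$. Moreover $TI_{UV}\subseteq I_{VU}$ and $T'I_{VU}\subseteq I_{UV}$. The right action of $R$ is by polynomials symmetric in $y_1,y_2$, so it commutes with $T$.

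The four identities can be checked on the generator $1$ in the case of $\iota$, and on polynomials otherwise. They follow respectively from $T\phi=A'(y_2)$, from the definitions, from $(Tf)(0,y)=f(y,0)$, and from $Ty_2=y_1T'$.
\end{proof}

\section{The action of the fusion category}\label{sec:action}

For $N<d$, let $\cG_N$ be the category of tilting modules for Lusztig's quantum group $U_q(\mathfrak{gl}_N)$. Its braiding $\check R$ has eigenvalues $q$ and $-q^{-1}$ on the square of the vector representation $\sV$. We use the following known facts.
\begin{itemize}
\item[(T1)] Tilting modules are determined by their characters. The indecomposable one $\sV_\lambda$ of highest weight $\lambda$ is negligible if and only if $\lambda_1-\lambda_N>d-N$. Its character is the Schur function $s_\lambda$ if $\lambda_1-\lambda_N\leq d-N+1$~\cite{AP}.
\item[(T2)] The Hecke algebra $H_r$ surjects onto $\End(\sV^{\ot r})$. The kernel is generated by the antisymmetrizer on $N+1$ strands~\cite{DPS,Ha}.
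\item[(T3)] The category $\cS_N$ is obtained from $\cG_N$ by killing the negligible modules and restricting to $\mathfrak{sl}_N$. The last step adjoins an isomorphism $\tau\colon\det\to\one$, subject to $\tau\ot1_X=(1_X\ot\tau)\fl$, where $\fl$ is the flip of vector spaces. We have $\check R=q\,\fl$ on $\det\ot\sV$ and on $\sV\ot\det$. The invertible objects of $\cS_N$ form a cyclic group of order $N$, generated by $S^{d-N}\sV$.
\end{itemize}
Let $\cG=\cG_{n+1}\boxtimes\cG_n$, with vector representations $\sV$ and $\sU$. It is graded by $\Z^2$, and we write $|X|$ for the total degree. We give it the braiding
$$c_{X,Y}=q^{-|X||Y|}\,\bigl(\check R\boxtimes\check R^{\mathrm{rev}}\bigr)_{X,Y}.$$
This differs from the braiding of $\cS$ by a symmetric bicharacter of $\Z^2$.

\begin{lemma}\label{lem:functor}
There is a monoidal functor from $\cG$ to graded $R$--bimodules which sends $\sV,\sU$ to $V,U$ and the braiding to the maps of Lemma~\ref{lem:cross}. It sends modules of dimension $r$ to bimodules of rank $r$. Both determinants go to a bimodule $R\Delta$ with $\deg\Delta=0$ and $\Delta p_j=\zeta^jp_j\Delta$.
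\end{lemma}

\begin{proof}
Let the generators of $H_r$ act on $V^{\ot r}$ and $U^{\ot r}$ by $qT_i$, and let $N=n+1$ or $n$ accordingly. As left modules, these have a basis formed by the monomials in $y_1,\dots,y_r$ with exponents less than $N$. The $\C$--span of these monomials is stable under the $T_i$. The antisymmetrizer is given by the classical formula
$$\sum_{w\in S_r}(-1)^{\ell(w)}T_w=\prod_{i<j}(\zeta y_i-y_j)\cdot\partial_{w_0},$$
where $\partial_{w_0}$ is the top divided difference. It therefore has rank $\binom Nr$, and vanishes for $r=N+1$.

For $r=N$ its image is $R\Delta$, with $\Delta=\prod_{i<j}(\zeta y_i-y_j)$. The right action on $\Delta$ is found by evaluating at the point $y=(x_1,\dots,x_n,0)$, respectively $y=(x_1,\dots,x_n)$, where $\Delta\neq0$.

Send the flip $\sU\ot\sV\to\sV\ot\sU$ to $qT$. By the braid relations, the resulting isomorphisms $U^{\ot j}V^{\ot i}\to V^{\ot i}U^{\ot j}$ commute with both Hecke algebras. By (T2) we get a monoidal functor on polynomial tilting modules, with the stated effect on the braiding. It sends the determinants to invertible bimodules, so it extends to $\cG$. Finally, rank and dimension agree on the exterior powers and the inverse determinants, and these generate the split Grothendieck ring.
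\end{proof}

We denote an object of $\cG$ and its bimodule by the same letter. The set of $X$ satisfying \eqref{eq:sl1} and \eqref{eq:sl2} is closed under sums, tensor products, summands and duals. Hence these identities hold for all $X\in\cG$. For $r<d$, the symmetric power $S^rV$ is the image of the symmetrizing idempotent of $H_r$. It is the image in $V^{\ot r}$ of the polynomials symmetric in $y_1,\dots,y_r$.

We identify $\cF$ with the graded singularity category of $R/(W)$~\cite{Or}, so that $\Pi=[1](-d)$. The partial derivatives of $W$ are multiples of $h_{k+1},\dots,h_{k+n}$, which form a regular sequence. The singularity is thus isolated, $\cF$ is Krull--Schmidt, and $\bigoplus_j\Hom^j(M,M')$ is finite-dimensional. Our bimodules are free on both sides and commute with $W$, so $\cG$ acts on $\cF$ by exact functors.

The next proof uses a Koszul complex of the kind familiar from~\cite{KR}.

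\begin{lemma}\label{lem:sym}
The bimodule $S^{k+1}V$ acts on $\cF$ by zero. For $1\leq r<d$ there is an exact sequence
\begin{equation}\label{eq:sym}
0\to S^{r-1}V(-n)\to S^rV\to S^rU(r)\to0.
\end{equation}
\end{lemma}

\begin{proof}
Let $r=k+1$ and $\Lambda=\C[y_1,\dots,y_r]^{S_r}$. Let $\Sigma$ be the quotient of $R\ot_\C R\ot_\C\Lambda$ by the elements
$$f_j=p_j-p'_j+(\zeta^j-1)p_j(y),\qquad 1\leq j\leq d,$$
where primes refer to the second copy of $R$. Since $n+r=d$, these relations say that $A(z)\prod(z-\zeta y_i)=A'(z)\prod(z-y_i)$.

If $A=z^n$, the multiset of non-zero $y_i$ is stable under multiplication by $\zeta$. It is then empty, because $r<d$. Hence $\Sigma$ is finite over the first copy of $R$, and the $f_j$ form a regular sequence. Comparing degrees, $\Sigma$ is free of rank $d!/(n!\,r!)$. It surjects onto $S^rV$, which has the same rank, so $\Sigma\cong S^rV$.

Now $f_d=W-W'$. The Koszul complex of $f_1,\dots,f_{d-1}$ is therefore a finite resolution of $\Sigma$ by free $R\ot_{\C[W]}R$--modules. It splits as a complex of right modules. Tensoring it with an $R/(W)$--module $M$ gives a finite free resolution of $\Sigma\ot_RM$ over $R/(W)$. This proves the first claim.

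The surjection $a^{\ot r}$ commutes with $H_r$. Its kernel is the sum of the images of the maps $1\ot\dots\ot\iota\ot\dots\ot1$. By \eqref{eq:sl1}, these maps all become equal after symmetrization. This gives \eqref{eq:sym} except for exactness on the left, which follows by comparing ranks.
\end{proof}

\begin{prop}\label{prop:action}
The action of $\cG$ on $\cF$ descends to $\cS$. The invertible object $S^{k+1}\sU\ot(S^k\sV)^*$ generates the group of invertible objects, and acts by $\Pi$.
\end{prop}

\begin{proof}
Call an object of $\cG$ null if it acts by zero. By Lemma~\ref{lem:sym}, $S^r\sV$ is null for $k+1\leq r<d$, and so $S^r\sU$ is null for $k+2\leq r<d$.

Consider either factor $\cG_N$ with $N\geq2$, and let $\lambda_1-\lambda_N=d-N+1$. After a twist by the determinant, $\lambda_N=0$. Expanding the Jacobi--Trudi determinant along its first row shows that $s_\lambda$ lies in the ideal generated by $h_{d-N+1},\dots,h_{d-1}$. By (T1), $\sV_\lambda$ is a summand of a null object, hence is null. If $\sV_\mu$ is not negligible, the negligible summands of $\sV_\mu\ot\sV$ are of the form just treated. By induction on $r$, all negligible summands of $\sV^{\ot r}$ are null. So all negligible modules are null.

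Let $\delta$ be either determinant. Define $\tau_M\colon\delta M\to M$ by $\Delta\ot v\mapsto\theta^{\deg v}v$. This is a natural isomorphism of $R$--modules. The condition in (T3) says that the flip $\delta X\to X\delta$ is the bimodule map
$$\Delta\ot v\mapsto\theta^{\deg v}\,v\ot\Delta.$$
It is enough to check this for $X=V,U$ and $v=1$. The definition of $c$ gives $\fl=q^nc_{\delta,V}$ and $\fl=q^{n+1}c_{\delta,U}$, for both choices of $\delta$.

For degree reasons, $c_{\delta,V}(\Delta\ot1)$ is a multiple of $1\ot\Delta$. By the first identity of \eqref{eq:sl2} the multiple is $1$. This settles the case of $V$, and shows that $c_{\delta,V}(\Delta\ot y)=\zeta y\ot\Delta$. The second identity then gives $c_{\delta,U}(\Delta\ot1)=\zeta\ot\Delta$. As $q^{n+1}\zeta=\theta^{1-n}$, the case of $U$ follows.

The last statement follows from (T3), since $n$ and $n+1$ are coprime, and from \eqref{eq:sym} with $r=k+1$.
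\end{proof}

\begin{remark}\label{rem:shift}
The shift $(j)$ commutes with the action of $\cG$, and $\tau_{M(j)}=\theta^{-j}\tau_M$. It becomes an $\cS$--module functor if we rescale its structure maps by a suitable character of $\Z^2$.
\end{remark}

\section{The graph of a square root}\label{sec:B}

Write $n=2m+\epsilon$ with $\epsilon\in\{0,1\}$. Let $B=\C[u_1,\dots,u_m]^{S_m}$ and $C(z)=\prod(z-u_i)$. We let $R$ act on $B$ by substituting
$$(u_1,\dots,u_m,\theta u_1,\dots,\theta u_m)$$
for $(x_1,\dots,x_{2m})$, and $0$ for $x_n$ if $n$ is odd. Then $p_j$ acts by $(1+\theta^j)p_j(u)$, so $W$ acts by zero. This is a symmetric version of the permutation branes of~\cite{BG}.

We need coordinates adapted to $B$. Expand
$$\mathcal Z(z):=z^m\exp\Bigl(-\sum_{j=1}^n\frac{p_j\,z^{-j}}{j(1+\theta^j)}\Bigr)\equiv Z(z)+\sum_{i=1}^{n-m}t_iz^{-i}\pmod{z^{m-n-1}},$$
with $Z$ monic of degree $m$. Let $R_0$ be generated by the coefficients of $Z$. Then $R=R_0[t_1,\dots,t_{n-m}]$. On $B$ we have $\mathcal Z\equiv C$, so $B=R/(t_1,\dots,t_{n-m})\cong R_0$.

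\begin{lemma}\label{lem:endB}
The even endomorphisms of $B$ in $\cF$ form the graded algebra $B/(h_{k+1},\dots,h_{k+m})$. The odd ones vanish if $n$ is even. If $n$ is odd, they form a free module over this algebra, on one generator of degree $k$.
\end{lemma}

\begin{proof}
Write $W=\sum t_iw_i$. The factorization of $B$ is the Koszul factorization of this expression. The endomorphisms of $B$ are thus computed by the Koszul complex of $w_1,\dots,w_{n-m}$ on $B$, whose odd generators have degrees $d-2(m+i)$. In $B$, the $w_i$ generate the image of the Jacobian ideal $(h_{k+1},\dots,h_{k+n})$, which has finite codimension.

Let $e(z)=\prod(1-u_iz)$. In $B$ we have $H(z):=\sum h_jz^j=1/(e(z)e(\theta z))$, and so
$$H(z)e(z)=H(\theta z)e(\theta^2z).$$
Hence $(1-\theta^j)h_j\in(h_{j-1},\dots,h_{j-m})$. The ideal of the $w_i$ is therefore generated by $h_{k+1},\dots,h_{k+m}$, which must be a regular sequence.

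This concludes the proof for even $n$. For odd $n$, comparing degrees shows that $w_1\in(w_2,\dots,w_{m+1})$. It contributes one exterior generator, of degree $d-2m-2=k$.
\end{proof}

The dual of the second sequence in \eqref{eq:ses} is an exact sequence
\begin{equation}\label{eq:dual}
0\to R\xrightarrow{\pi^*}V^*\xrightarrow{b^*}U^*\to0.
\end{equation}
It is supported on the graphs of $1$ and $s^{-1}$. The next proposition says that, after tensoring with $B$, it cannot be told apart from the first sequence in \eqref{eq:ses}.

\begin{prop}\label{prop:K}
There are isomorphisms of graded $R$--modules $K_V\colon VB\to V^*B$ and $K_U\colon UB\to U^*B$ such that $K_V\iota=\pi^*$ and $K_Ua=b^*K_V$.
\end{prop}

\begin{proof}
It is enough to construct $K_V$ with $K_V\iota=\pi^*$, since $K_U$ is then the induced map on cokernels.

The dual $V^*$ is free of rank one over the ring $V$, generated by the functional that takes the coefficient of $y^n$. So it is $V$ with its two actions exchanged. The element $\pi^*(1)$ is killed by $y$ and has degree $n$, hence is a non-zero multiple of $A(y)$.

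Put $w=\theta y$ and $\eta=\theta$ in the case of $VB$. Put $w=y$ and $\eta=\theta^{-1}$ in the case of $V^*B$. By \eqref{eq:right}, the module is in both cases
$$D_\eta=B[w]/\bigl(w^{1+\epsilon}C(w)C(\eta w)\bigr),$$
with $R$ acting through
$$\mathcal Z(z)\equiv C(z)\frac{z-\eta^{-1}w}{z-w}=Z(z)+\frac{\rho_\eta}{z-w}.$$
The last equality defines $Z$ and $\rho_\eta$ over $B[w]$. It is a triangular change of variables, so $B[w]=R_0[w]$. Clear the denominator, and set $z=\eta^{-1}w$, $w$ and $\eta w$ in turn. We get
\begin{gather*}
\rho_\eta=(1-\eta^{-1})\,wZ(\eta^{-1}w),\qquad(1-\eta^{-1})\,wC(w)=\rho_\eta,\\
(\eta-\eta^{-1})\,wC(\eta w)=\rho_\eta-\rho_{\eta^{-1}}.
\end{gather*}
In $R_0[w]$, set $\gamma=\rho_\theta-\rho_{\theta^{-1}}$ and $\sigma_\eta=w^{\epsilon-1}\rho_\eta$. Then $D_\eta=R_0[w]/(\sigma_\eta\gamma)$, and $t_i$ acts by $w^{i-1}\rho_\eta$.

The polynomial $\sigma_\eta$ has degree $m+\epsilon$ in $w$, and its leading coefficient is a non-zero scalar. Every element of $D_\eta$ is thus uniquely of the form $f+\sigma_\eta g$, with $\deg_wf<m+\epsilon$ and $g\in R_0[w]/(\gamma)$. We have
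$$t_i(f+\sigma_\eta g)=\sigma_\eta\bigl(w^{i-\epsilon}f+w^{i-1}\rho_\eta g\bigr).$$
Modulo $\gamma$, the expression in brackets does not depend on $\eta$. Hence
$$f+\sigma_\theta g\mapsto f+\sigma_{\theta^{-1}}g$$
is an isomorphism of graded $R$--modules. Up to non-zero scalars, $\iota(1)=\sigma_\theta\gamma/w$ and $\pi^*(1)=\sigma_{\theta^{-1}}\gamma/w$. A multiple of this isomorphism is the required $K_V$.
\end{proof}

\section{Classification of the rational branes}\label{sec:class}

Let $\cX$ be an $\cS$--module category. For $X\in\cS$, the functor $M\mapsto XM$ is a module functor in two ways, with structure maps $c_{X,Y}$ or $c_{Y,X}^{-1}$. This gives two monoidal functors $\alpha^\pm\colon\cS\to\End_\cS(\cX)$. Let $X\mapsto\bar X$ be charge conjugation, that is, the braided autoequivalence of $\cS$ induced by the diagram automorphisms. It satisfies $\bar\sV=\sV^*$ and $\bar\sU=\sU^*$.

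\begin{definition}
A \emph{reflection structure} on $\cX$ is a monoidal natural isomorphism $K_X\colon\alpha^+_X\to\alpha^-_{\bar X}$. Explicitly, it consists of isomorphisms $K_{X,M}\colon XM\to\bar XM$, natural in $X$ and $M$, such that
\begin{equation}\label{eq:refl}
K_{X,YM}=c_{Y,\bar X}(1_Y\ot K_{X,M})c_{X,Y},\qquad K_{XY,M}=K_{X,\bar YM}(1_X\ot K_{Y,M}).
\end{equation}
\end{definition}

The first formula is unchanged if the braiding is multiplied by a symmetric bicharacter. We may therefore read it with the braiding of $\cS$ or with that of $\cG$.

By~\cite[Theorem 1.1 and Section 5]{ENO}, the invertible module categories over a modular category correspond to its braided autoequivalences. The category $\cT$ is the one corresponding to charge conjugation. This means that $\cT$ is finite, semisimple and indecomposable, that $\alpha^+\colon\cS\to\End_\cS(\cT)$ is an equivalence, and that $\cT$ has a reflection structure.

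The following proposition is in the spirit of the theory of braided module categories~\cite{DN}. We give a proof, since we need it without any semisimplicity assumption on $\cX$.

\begin{prop}\label{prop:neutral}
Let $\cX$ be a Krull--Schmidt $\cS$--module category with finite-dimensional morphism spaces and a reflection structure. There is a class of module functors $\cT\to\cX$, which we call neutral, with the following properties.
\begin{enumerate}
\item If $F,F'$ are neutral and $E,E'\in\cT$, then
$$\Hom(FE',F'E)\cong\Hom(E',E)\ot\Hom(F,F').$$
\item Every indecomposable object of $\cX$ is isomorphic to $FE$, with $F$ neutral and $E$ simple.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cH$ be the category of module functors $\cT\to\cX$. It is Krull--Schmidt, and $\cS$ acts on it by $XF=\alpha^+_X\circ F$. The composites
$$XF(E)\xrightarrow{K}\bar XF(E)\cong F(\bar XE)\xrightarrow{F(K^{-1})}F(XE)\cong XF(E)$$
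define an automorphism $\kappa_{X,F}$ of $XF$, natural in $X$ and $F$. From \eqref{eq:refl} we obtain
\begin{align}
\kappa_{X,YF}&=c_{Y,X}(1_Y\ot\kappa_{X,F})c_{X,Y},\label{eq:k1}\\
\kappa_{XY,F}&=c_{X,Y}^{-1}(1_Y\ot\kappa_{X,F})c_{X,Y}(1_X\ot\kappa_{Y,F}),\label{eq:k2}
\end{align}
where $c$ is the braiding of $\cS$. Let $d_X$ be the dimension and $\tr_X$ the left partial trace. Summing over simple objects, put
$$\Omega_F=\frac1{\dim\cS}\sum_Xd_X\tr_X(\kappa_{X,F})\in\End(F).$$

We use the sliding and killing properties of the weights $d_X$ (see~\cite[Section 3.1]{BK}). Consider $(\dim\cS)^{-1}\sum_Xd_X\tr_X(\kappa_{XY,F})$. By \eqref{eq:k2} it equals $(1_Y\ot\Omega_F)\kappa_{Y,F}$. If we decompose $XY$ into simple objects and sum over $X$ first, it equals $1_Y\ot\Omega_F$. Taking traces over $Y$, we see that $\Omega_F$ is idempotent. Call $F$ neutral if $\Omega_F=1$. Then $\kappa_{Y,F}=1$ for all $Y$.

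For neutral $F'$, formula \eqref{eq:k1} shows that $\kappa_{X,YF'}$ is the double braiding. As $\cS$ is modular, $\Omega_{YF'}=0$ for simple $Y\neq\one$. Since $\Omega$ is natural, we get
\begin{equation}\label{eq:orth}
\Hom(YF,F')\cong\Hom(Y,\one)\ot\Hom(F,F')
\end{equation}
for neutral $F,F'$ and all $Y$.

For arbitrary $F$, consider $\sum_Yd_Y\tr_Y(\Omega_{YF})$. By \eqref{eq:k1}, the loop labelled $Y$ encircles the strand labelled $X$. Only $X=\one$ survives, and the sum is $1_F$. Hence $F$ is a summand of $\bigoplus_YY^*F_Y$, where $F_Y$ is the image of $\Omega_{YF}$ and is neutral.

For $E\in\cT$ and $M\in\cX$, let $G_{E,M}=\underline{\Hom}(E,-)M$, where $\underline{\Hom}$ is the internal Hom. By the Yoneda lemma, $\Hom(G_{E,M},F')=\Hom(M,F'E)$. The analogous endofunctor $G_{E,E'}$ of $\cT$ is isomorphic to some $\alpha^+_Y$, and $\Hom(Y,\one)=\Hom(E',E)$. Since $G_{E,FE'}\cong F\circ G_{E,E'}\cong YF$, statement (1) follows from \eqref{eq:orth}.

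Finally, for $E\neq0$ the object $M$ is a summand of $G_{E,M}(E)$. It is therefore a summand of a sum of objects $FE'$, with $F$ neutral and indecomposable and $E'$ simple. The map $\End(F)\to\End(FE')$ is injective because $E'$ generates $\cT$, so it is bijective by (1). Thus each $FE'$ is indecomposable, and (2) follows.
\end{proof}

Let $\cN\subset\cF$ be the full subcategory of summands of the objects $XB$, $X\in\cG$. By Proposition~\ref{prop:action}, it has finitely many indecomposable objects and is stable under $\Pi$. It is generated by the objects $V^{\ot i}U^{\ot j}B$. Let $j_0\leq0$ be the smallest degree of a non-zero morphism between objects of $\cN$.

Put $P=U^*V$ and $P'=V^*U$. The maps $a$ and $b$ have mates $\hat a\colon P\to R$ and $\hat b\colon P'\to R$, of degree one. Let $\cI$ consist of the morphisms $M\to M'$ of the form
$$\hat a_{M'}\circ f+\hat b_{M'}\circ f',$$
where $M,M'$ are sums of shifts of objects of $\cN$.

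By naturality, $\cI$ is a two-sided ideal. By \eqref{eq:sl1} and \eqref{eq:sl2},
\begin{equation}\label{eq:pull}
1_X\ot\hat a=(\hat a\ot1_X)c_{P,X}^{-1},\qquad1_X\ot\hat b=(\hat b\ot1_X)c_{X,P'}.
\end{equation}
So $\cI$ is stable under $\cG$. It therefore contains all the morphisms $a_M$ and $b^*_M$.

The ideal $\cI$ contains no non-zero morphism of degree $j_0$ between objects of $\cN$, since $f$ and $f'$ would have degree $j_0-1$. In particular $1_B\notin\cI$. Let $\cX$ be the quotient by $\cI$ of the category of sums of shifts of objects of $\cN$. It is a Krull--Schmidt $\cS$--module category, and $\End_\cX(B)=\C$ by Lemma~\ref{lem:endB}.

\begin{lemma}\label{lem:key}
In $\cX$, there is no non-zero morphism from $\cN$ to $\cN(j)$ unless $d$ divides $j$. The additive subcategory $\cX_0$ generated by the $\cN(j)$ with $d\mid j$ has a reflection structure.
\end{lemma}

\begin{proof}
For $M=XB(j)$ and $Y\in\{V,U\}$, define
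$$K_{Y,M}=c_{X,Y^*}(1_X\ot K_Y)c_{Y,X}.$$
The identities \eqref{eq:sl2} pass to the duals $\pi^*$ and $b^*$. Together with \eqref{eq:sl1} and Proposition~\ref{prop:K}, this shows that $(1,K_{V,M},K_{U,M})$ is an isomorphism between the exact sequences
$$M\xrightarrow{\iota}VM\xrightarrow{a}UM\qquad\text{and}\qquad M\xrightarrow{\pi^*}V^*M\xrightarrow{b^*}U^*M.$$
Both sequences come from sequences of bimodules. They therefore define distinguished triangles which are natural for all morphisms of $\cF$.

Let $f\colon M\to M'$ be any morphism between two such objects, and put
$$g_Y=K_{Y,M'}(1_Y\ot f)-(1_{Y^*}\ot f)K_{Y,M}.$$
Then $(0,g_V,g_U)$ is a morphism from the first triangle for $M$ to the second triangle for $M'$. So $g_V\iota=0$, and $g_V$ factors through $a_M$. Likewise $g_U$ is killed by the connecting morphism, so it factors through $b^*_{M'}$. Both lie in $\cI$.

Hence $K_V$ and $K_U$ are natural on $\cX$. They extend to direct summands, and satisfy the first formula of \eqref{eq:refl}. We define $K_X$ for words $X$ in $V$ and $U$ by the second formula.

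Let $Y,Y'\in\{V,U\}$. The naturality of $K_{Y'}$ with respect to the morphism $K_{Y,M}$ reads
$$c\,(1\ot K_{Y'})\,c\,(1\ot K_Y)=(1\ot K_Y)\,c\,(1\ot K_{Y'})\,c.$$
It says that $K$ intertwines $c_{Y',Y}$ with $c_{Y'^*,Y^*}$. By (T2), $K_X$ is natural for all morphisms of polynomial tilting modules.

It remains to consider the trivializations of the two determinants $\delta$. Through them, $K_\delta$ becomes an automorphism $\xi_\delta$ of the identity module functor of $\cX$. It is a scalar on $B$, and so the same scalar on all of $\cN$. We rescale $K_V$ and $K_U$ so that both scalars are $1$. As $\bar\delta=\delta^{-1}$, Remark~\ref{rem:shift} shows that $\xi_\delta$ is $\theta^{2j}=\zeta^j$ on $\cN(j)$. The naturality of $\xi_\delta$ gives the first claim. On $\cX_0$ we have $\xi_\delta=1$, which gives the second by (T3).
\end{proof}

\begin{thm}[Classification of the rational branes]\label{thm:class}
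The $\cS$--module category $\cN$ is equivalent to $\cT$. There are no non-zero morphisms of negative degree between its objects, and every morphism of positive degree lies in $\cI$.
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:neutral} to $\cX_0$. For $d\mid j$, write $B(j)=F_j(E_j)$ with $F_j$ neutral and $E_j$ simple. Then $\End(F_j)=\C$. So $F_j$ is fully faithful, and is an equivalence from $\cT$ onto the image of $\cN(j)$ in $\cX$.

By Remark~\ref{rem:shift}, $F_j^{-1}\circ(j)\circ F_0$ is a module autoequivalence of $\cT$. It is thus $\alpha_g^+$ for an invertible object $g$ of $\cS$. Then $E_j\cong gE_0$ and $F_0(E_j)\cong gB$. By Proposition~\ref{prop:action}, $gB$ is $B$ or $\Pi B$.

Suppose that $\cX$ contains a non-zero morphism from $\cN$ to $\cN(j)$. Then $d\mid j$ and $\Hom(F_0,F_j)\neq0$. Evaluating at $E_j$ gives $\Hom_\cX(gB,B(j))\neq0$. By Lemma~\ref{lem:endB}, the even and odd endomorphisms of $B$ of non-zero degree are generated by elements of degrees $2,4,\dots,2m$ and $k$. These degrees lie strictly between $0$ and $d$, so these elements are in $\cI$ by Lemma~\ref{lem:key}. Hence $j=0$.

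Thus every morphism of non-zero degree between objects of $\cN$ lies in $\cI$. As $\cI$ vanishes in degree $j_0$, we get $j_0=0$. So $\cN$ is equivalent to its image in $\cX$, which is equivalent to $\cT$.
\end{proof}

\section{Morphisms between rational branes}\label{sec:hom}

For $\lambda\subseteq(k^n)$, put $P_\lambda=\sU_\lambda^*\ot\sV_\lambda$. These are pairwise non-isomorphic simple objects of $\cS$. For $\varrho=(k^n)$, the object $P_\varrho$ is invertible.

\begin{lemma}\label{lem:alambda}
There are bimodule maps $a_\lambda\colon\sV_\lambda\to\sU_\lambda$ of degree $|\lambda|$, with mates $\hat a_\lambda\colon P_\lambda\to R$, and morphisms $\nu_\lambda,\nu'_\lambda$ of $\cG$, such that
$$\hat a^{\ot j}=\sum_{\lambda\subseteq(k^n),\ |\lambda|=j}\hat a_\lambda\nu_\lambda,\qquad\hat a_\lambda=\hat a^{\ot|\lambda|}\nu'_\lambda$$
as natural transformations on $\cF$. Moreover, $a_\varrho$ is a direct summand of the map $a^{\ot(nk-|\lambda|)}\ot a_\lambda$.
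\end{lemma}

\begin{proof}
The map $a^{\ot j}$ commutes with $H_j$. It is therefore the direct sum of its restrictions $eV^{\ot j}\to eU^{\ot j}$, where $e$ runs over a complete set of primitive orthogonal idempotents. By (T2), $e\sV^{\ot j}$ is indecomposable or zero.

Suppose that the restriction acts non-trivially on $\cF$. Then $e\sV^{\ot j}$ is a non-negligible module $\sV_\lambda$, with character $s_\lambda$. The character of $e\sU^{\ot j}$ is obtained from it by setting the last variable to zero. Hence $\lambda_{n+1}=0$, so that $\lambda\subseteq(k^n)$ and $e\sU^{\ot j}\cong\sU_\lambda$. Two idempotents giving the same $\lambda$ are conjugate. This defines $a_\lambda$ up to isomorphisms of $\cG$.

By \eqref{eq:pull}, $\hat a^{\ot j}$ and the mate of $a^{\ot j}$ differ by a braiding. This gives the two formulas. The last claim holds because $\sV_\varrho$ is a summand of $\sV^{\ot(nk-|\lambda|)}\ot\sV_\lambda$.
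\end{proof}

We also use graded Auslander--Reiten duality~\cite{AR}. The ring $R/(W)$ has dimension $n-1$ and $a$--invariant $2d-n(n+1)$. The Serre functor of $\cF$ is therefore
\begin{equation}\label{eq:serre}
[n-2]\bigl(2d-n(n+1)\bigr)\cong\Pi^n(nk).
\end{equation}

\begin{thm}[Morphisms of all degrees]\label{thm:hom}
For $M,M'\in\cN$ and $j\in\Z$, the map
$$\bigoplus_{\lambda\subseteq(k^n),\ |\lambda|=j}\Hom^0(M,P_\lambda M')\longrightarrow\Hom^j(M,M'),\qquad(f_\lambda)\mapsto\sum\hat a_{\lambda}f_\lambda,$$
is an isomorphism.
\end{thm}

\begin{proof}
For an object $XB$, the proof of Lemma~\ref{lem:key} shows that $b^*_{XB}$ and $a_{XB}$ differ by isomorphisms. Now $\hat b_{M'}$ factors through $b^*_{UM'}$, and the morphisms factoring through $\hat a$ already form a $\cG$--stable ideal containing every $a_{XB}$. So every morphism in $\cI$ factors through $\hat a$. By Theorem~\ref{thm:class} and induction, every morphism of degree $j\geq0$ is $\hat a^{\ot j}f$ for some $f$ of degree zero. Surjectivity follows from Lemma~\ref{lem:alambda}.

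For injectivity, we may assume that $M'$ is simple and $0\leq j\leq nk$. By \eqref{eq:serre}, $\Hom^{nk}(\Pi^nM',M')\neq0$. By surjectivity, $\hat a_\varrho\colon P_\varrho M'\to M'$ is non-zero.

Let $r=nk-j$. For $|\lambda|=j$, Lemma~\ref{lem:alambda} gives
$$\hat a^{\ot r}\ot\hat a_\lambda=\hat a_\varrho\mu_\lambda,\qquad\text{where}\quad\mu_\lambda=\nu_\varrho(1\ot\nu'_\lambda)\colon P^{\ot r}P_\lambda\to P_\varrho.$$
The morphism $\mu_\lambda$ is non-zero in $\cS$. Otherwise $a^{\ot r}\ot a_\lambda$ would act by zero on $\cF$, and so would its summand $a_\varrho$. As the $P_\lambda$ are simple and distinct, the mates of the $\mu_\lambda$ form a split monomorphism
$$\mu\colon\bigoplus_{|\lambda|=j}P_\lambda\longrightarrow(P^{\ot r})^*P_\varrho.$$

Suppose that $\sum\hat a_\lambda f_\lambda=0$. Compose with $\hat a^{\ot r}_M$. We get $\hat a_\varrho h=0$, where
$$h=\sum\mu_\lambda(1\ot f_\lambda)\colon P^{\ot r}M\to P_\varrho M'.$$
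The target of $h$ is a simple object of the semisimple category $\cN$. So $h$ is zero or split surjective, and the latter contradicts $\hat a_\varrho\neq0$. The mate of $h$ is $\mu\circ(f_\lambda)$, hence all the $f_\lambda$ vanish.
\end{proof}

The reflection structure gives $\sU_\lambda^*\ell\cong\sU_\lambda\ell$ in $\cT_n$. Theorem~\ref{thm:B} therefore follows by taking dimensions.

\section{The case of two variables}\label{sec:two}

Let $n=2$. The labels are the integers $0\leq L\leq k/2$ and $0\leq\ell\leq k+1$, and the fusion rules are
$$\sV\cdot L=(L-1)\oplus L\oplus(L+1),\qquad\sU\cdot\ell=(\ell-1)\oplus(\ell+1)$$
(see~\cite[Section 3]{BF2}). Labels out of range are omitted, and so is the middle term $L$ when $2L=k$. The parity shift sends $\ell$ to $k+1-\ell$. For odd $k$, the rules are also invariant under $L\mapsto(k-1)/2-L$. Set
$$J_i=(x_1-q^{2i+1}x_2)(x_1-q^{-2i-1}x_2)\in R,$$
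so that $B=R/(J_0)$ and $J_{-1}=J_0$. Behr and Fredenhagen assign the factor $J_0\cdots J_L$ of $W$ to the brane $(L,0)$. They obtain the other branes by fusing with the defect that raises and lowers $\ell$.

\begin{prop}\label{prop:BF}
Up to the two symmetries of the labels above, $Q_{L,0}$ is a shift of $R/(J_0\cdots J_L)$. The other branes are determined by
$$U\ot_RQ_{L,\ell}\cong Q_{L,\ell-1}\oplus Q_{L,\ell+1}.$$
\end{prop}

\begin{proof}
The module $UB$ is maximal Cohen--Macaulay and lives in odd degrees. It has multiplicity one along each of the curves $J_0=0$ and $J_1=0$. If it were decomposable, an odd shift of $B$ would lie in $\cN$, against Theorem~\ref{thm:class}. So the label of $B$ has $\ell\in\{0,k+1\}$.

In the notation of Proposition~\ref{prop:K}, the module $VB$ has the $R_0$--basis $1,\rho_\theta,\gamma/w$. Here we use that $\theta^3\neq-1$. The first two elements span a cyclic $R$--module, and the third generates a copy of $B$. So $VB$ contains $B$ and at most one other summand. It follows that $L=0$, or that $k$ is odd and $L=(k-1)/2$. We may thus assume that $B=Q_{0,0}$.

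Suppose that the claim is known up to $L$, and that $L+1\leq k/2$. The maximal Cohen--Macaulay module $V\ot_RR/(J_0\cdots J_L)$ has three generators. If $L\geq1$, it has the three summands $Q_{L-1,0}$, $Q_{L,0}$ and $Q_{L+1,0}$, so these are cyclic and there is no other. For $L=0$, we have seen that the complement of $B$ is cyclic.

Right multiplication by $J_i$ on the free left module $V$ has determinant
$$J_i(x_1,x_2)\,J_i(\zeta x_1,x_2)\,J_i(x_1,\zeta x_2),$$
which is a non-zero multiple of $J_{i-1}J_iJ_{i+1}$. Take the product over $0\leq i\leq L$, and divide by the equations of the known summands. This leaves $J_0\cdots J_{L+1}$, as required. The last statement follows from Theorem~\ref{thm:class}.
\end{proof}

\begin{remark}
The first sequence of \eqref{eq:ses} exhibits $V\ot_RQ_{L,\ell}$ as the cone of a morphism between shifts of $U\ot_RQ_{L,\ell}$ and $Q_{L,\ell}$. For $n=2$ this is the cone that corresponds to the basic boundary flow predicted by the rule of Fredenhagen and Schomerus~\cite{FS} (see~\cite[Section 3.3]{BF2}). We have not examined the closed formulas for the matrices of the $Q_{L,\ell}$ that are also proposed in~\cite{BF2}.
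\end{remark}

\end{document}
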